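\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{The Szeg\H o projection on non-pseudoconvex tubes:\\ sharp $L^p$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine the $L^p$ mapping properties of the Szeg\H o projection $S$ of the domain
\[
\Omega=\{(z,w)\in\C^2:\operatorname{Im}w>b(\operatorname{Re}z)\},
\]
where $b$ is any non-constant real polynomial with even degree and positive leading coefficient. The domain is pseudoconvex only if $b$ is convex. When $b$ is not convex, we show that $S$ is bounded on $L^p$ either for every $1<p<\infty$ or for $p=2$ alone. Which case occurs is decided by the orders of contact of the graph of $b$ with its supporting lines. In the first case we find the exact growth of the norm as $p\to1$, and it is that of a two-parameter singular integral. In the second case we find the exact number of derivatives lost in $L^p$.

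\subsection{Background}

For convex $b$, the Szeg\H o projection is a Calder\'on--Zygmund operator relative to a family of non-isotropic balls. This was shown by Nagel \cite{Na}, and extended to pseudoconvex domains of finite type in $\C^2$ by Nagel, Rosay, Stein and Wainger \cite{NRSW}. Failure of $L^p$ estimates for Szeg\H o projections is known on certain non-smooth pseudoconvex domains \cite{MZ,MP}. For the Bergman projection, Barrett \cite{Ba} found a smooth non-pseudoconvex example.

The study of $S$ for non-convex $b$ goes back to Carracino \cite{Ca}. She treated a piecewise quadratic function $b$ and found singularities of the kernel off the diagonal. Gilliam and Halfpap located such singularities for quartic polynomials \cite{GH1}, and then for polynomials of every even degree \cite{GH2}. Their analysis, like ours, is organized around the points where the graph of $b$ meets its supporting lines.

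These papers concern the kernel. As far as we know, it has remained undecided whether $S$ is bounded on $L^p$ for any non-convex polynomial and any $p\ne2$. Two further questions are raised in the introduction of \cite{GH2}. One is whether these operators are related to flag kernels \cite{NRS} or to product singular integrals. The other is to understand the Szeg\H o projection of the tube over the curve $(x,x^2,x^3,x^4)$, a CR manifold of higher codimension. We address all three problems at the level of $L^p$ estimates.

\subsection{Some motivating examples}

After a Fourier transform in the two directions of translation, $S$ becomes the orthogonal projection of $L^2(\R)$ onto the function $e^{\eta x-\tau b(x)}$. For large $\tau$ this function is concentrated near the points where the supporting line of slope $\eta/\tau$ touches the graph. A contact of order $m$ produces a well of width $\tau^{-1/m}$.

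\begin{enumerate}[a)]
\item Let $b(x)=(x^2-1)^2$. The mass passes from one well to the other as $\eta$ crosses an interval of length about $1$. This is much shorter than the scale $\tau^{1/2}$ on which a single well moves. The effect is that of an extra Hilbert transform. The operator is bounded on $L^p$ for $1<p<\infty$, but is not of weak type $(1,1)$.

\item Let $b(x)=x^2(x-1)^4$. The two wells have different widths, and their $L^2$ masses are comparable when $\eta=-\frac18\log\tau$. For $p>2$ the narrow well then carries the $L^p$ norm and the wide well carries the $L^{p'}$ norm. The operator loses exactly $\frac14|\frac12-\frac1p|$ derivatives.

\item With three wells, their order along the line matters. The projection is bounded for all $1<p<\infty$ if $b(x)=x^2(x^2-1)^4$. It is bounded only for $p=2$ if $b(x)=x^4(x^2-1)^2$.
\end{enumerate}

\subsection{Plan of the paper}

Suppose that a supporting line touches the graph of $b$ at $x_1<\dots<x_k$, with orders $m_1,\dots,m_k$. We call $b$ \emph{balanced} if, for every supporting line,
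\begin{equation}\label{balanced}
m_1=m_k=\max_i m_i .
\end{equation}
Every quartic is balanced, and so is every $b$ for which $b''$ has only simple zeros. Write $p^*=\max(p,p')$.

\subsubsection{Sections \ref{Setup} and \ref{Wells}: The wells}

We divide the $(\eta,\tau)$ half-plane into finitely many thin regions in which several wells may compete, and a remainder in which one well is dominant.

\subsubsection{Sections \ref{CZ} and \ref{Two}: Upper bounds}

The remainder contributes a Calder\'on--Zygmund operator. Each thin region contributes a superposition of half-space projections, with weights controlled by a Hilbert integral in the variable $x$.

\subsubsection{Section \ref{Main}: The main theorems}

We prove matching lower bounds and obtain the following results.
\begin{enumerate}[(A)]
\item If $b$ is balanced and not convex, then $\|S\|_{L^p\to L^p}\approx(p^*)^2$ for $1<p<\infty$.
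\item If $b$ is not balanced, then $S$ is unbounded on $L^p$ for every $p\neq2$.
\item In all cases, $(1+|D_t|)^{-\alpha}S$, where $t=\operatorname{Re}w$ and $\alpha\ge0$, is bounded on $L^p$ if and only if $\alpha\ge\alpha(p)$. The number $\alpha(p)$ is given explicitly in Definition \ref{alpha}.
\end{enumerate}

\subsubsection{Section \ref{Codim}: Higher codimension}

For even $d\ge4$, the Szeg\H o projection of the tube over $(x,x^2,\dots,x^d)$ is bounded on $L^p$ only for $p=2$.

\section{The projection and the supporting lines of $b$}\label{Setup}

\subsection{Notation}

Let $2n$ be the degree of $b$. Unless stated otherwise, the constants implied by $\lesssim$ and $\approx$ depend only on $b$ and on orders of differentiation and decay. In particular they do not depend on $p$.

We identify $\partial\Omega$ with $\R^3$ by $(x,y,t)\mapsto(x+iy,t+ib(x))$, and use Lebesgue measure. As in \cite{GH2,HNW}, $S$ is the orthogonal projection of $L^2(\R^3)$ onto the null space of $\partial_x+i\partial_y-ib'(x)\partial_t$.

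Let $(\eta,\tau)$ be dual to $(y,t)$. The transformed equation is $(\partial_x-\eta+\tau b')\widehat f=0$. Its solutions are the multiples of $e^{\eta x-\tau b(x)}$, which lies in $L^2(\R)$ exactly when $\tau>0$. Thus $S$ acts on $\widehat f(\cdot,\eta,\tau)$ as zero for $\tau\le0$, and for $\tau>0$ as the rank one projection with kernel
\begin{equation}\label{Pi}
\Pi(x',x;\eta,\tau)=\frac{e^{\eta(x+x')-\tau(b(x)+b(x'))}}{\int_\R e^{2(\eta r-\tau b(r))}\,dr}.
\end{equation}
Let $\mu(r)=\Pi(r,r;\eta,\tau)$. This is a probability density, and $\Pi=\sqrt{\mu(x)\mu(x')}$. If $\omega$ is a function of $(\eta,\tau)$, then $\omega S$ denotes the operator obtained by replacing $\Pi$ with $\omega\Pi$. We put $S_\alpha=(1+|\tau|)^{-\alpha}S$.

Finally set
\[
R_x(r)=b(r)-b(x)-b'(x)(r-x),\qquad \Lambda(x,u)=\sum_{j=2}^{2n}|b^{(j)}(x)|\,u^j,
\]
and define $\delta(x,\tau)>0$ by $\tau\Lambda(x,\delta(x,\tau))=1$. The elementary properties of these functions are collected in Lemma \ref{scale}.

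\subsection{Exceptional slopes}

For $\zeta\in\R$ let $B=B_\zeta\geq0$ be the difference between $b$ and its supporting line of slope $\zeta$. Let $x_1<\dots<x_k$ be the real zeros of $B$, and let $m_1,\dots,m_k$ be their orders. These orders are even. We call $\zeta$ \emph{exceptional} if $k\ge2$, and then call $[x_1,x_k]$ an exceptional interval.

Let $b^{**}$ be the largest convex minorant of $b$. It is affine with slope $\zeta$ on the corresponding exceptional interval, and it equals $b$ outside the exceptional intervals. These intervals are disjoint, and each contains a zero of $b''$. So there are finitely many of them, and there are none exactly when $b$ is convex.

\begin{definition}\label{alpha}
For an exceptional slope $\zeta$ put $\Phi_\zeta(u)=\max_i\,(ux_i-1/m_i)$. For $1<p<\infty$ put
\[
\alpha(p)=\max_\zeta\ \max_{u\in\R}\Big[\frac1p\Phi_\zeta(pu)+\frac1{p'}\Phi_\zeta(p'u)-\Phi_\zeta(2u)\Big],
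\]
with $\alpha(p)=0$ if $b$ is convex.
\end{definition}

The expression in brackets is non-negative by convexity. It is at most $\frac12$, and it vanishes for large $|u|$. If $k=2$, its maximum is $|\frac1{m_1}-\frac1{m_2}|\,|\frac12-\frac1p|$.

\begin{lemma}\label{zero}
If $p\ne2$, then $\alpha(p)=0$ if and only if $b$ is balanced.
\end{lemma}

\begin{proof}
The bracket vanishes exactly when $\Phi_\zeta$ is affine between $pu$ and $p'u$. This holds for all $u$ exactly when $\Phi_\zeta$ is affine on both half-lines. Looking at large $|u|$, this means that $\Phi_\zeta(u)=ux_k-1/m_k$ for $u\ge0$ and $\Phi_\zeta(u)=ux_1-1/m_1$ for $u\le0$. These two identities are equivalent to \eqref{balanced}.
\end{proof}

\section{Dominant wells and a decomposition of the half-plane}\label{Wells}

\subsection{A partition of unity}

For an exceptional slope $\zeta$, put
\[
s=s_\zeta=\eta-\zeta\tau,\qquad \rho_i=\tau^{1/m_i}+\tau^{1/2n},\qquad Z_\tau=[-2\rho_1,2\rho_k].
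\]
Since $\Lambda(x_i,u)\approx u^{m_i}+u^{2n}$, we have $\rho_i\approx1/\delta(x_i,\tau)$.

Fix a smooth function $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\chi_\zeta$ equal $\chi(s/\rho_k)$ for $s\ge0$ and $\chi(s/\rho_1)$ for $s\le0$. Number the exceptional slopes $\zeta_1,\zeta_2,\dots$, and set
\[
\psi=\prod_\nu(1-\chi_{\zeta_\nu}),\qquad \omega_\nu=\chi_{\zeta_\nu}\prod_{\nu'<\nu}(1-\chi_{\zeta_{\nu'}}).
\]
Then
\begin{equation}\label{split}
S=\psi S+\sum_\nu\omega_\nu S .
\end{equation}

When working near $\zeta=\zeta_\nu$ we use $(s,\tau)$ as coordinates. For fixed $\tau$ we write
\[
\|F\|_{BV}=\sup_{Z_\tau}|F|+\int_{Z_\tau}|\partial_sF|\,ds .
\]
This norm is submultiplicative. We have
\begin{equation}\label{omega}
\|(\tau\partial_\tau)^l\omega_\nu\|_{BV}\lesssim1,\qquad l=0,1,2.
\end{equation}
This is clear for the factor $\chi_{\zeta_\nu}$. The support of any other $\chi_{\zeta'}$ meets that of $\chi_{\zeta_\nu}$ only where $\tau\lesssim1$. There all the functions $\rho_i$, for both slopes, are comparable to $\tau^{1/2n}$, and $|\tau\partial_\tau s_{\zeta'}|\lesssim\tau\lesssim\tau^{1/2n}$. So the other factors satisfy the same bounds.

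\subsection{Estimates near an exceptional slope}

Fix an exceptional slope $\zeta$. In the coordinates $(s,\tau)$, formula \eqref{Pi} reads
\[
\Pi=N^{-1}e^{s(x+x')-\tau(B(x)+B(x'))},\qquad N=\int_\R e^{2(sr-\tau B(r))}dr .
\]
Put $E_i(r)=(1+\rho_i|r-x_i|)^{-2}$.

\begin{lemma}\label{zone}
\begin{enumerate}[{\rm(a)}]
\item For all $s\in\R$, $\tau>0$ and $1\le q<\infty$,
\[
\|e^{sr-\tau B(r)}\|_{L^q(dr)}\gtrsim\max_i\,e^{sx_i}\rho_i^{-1/q}.
\]
\item If $s\in Z_\tau$, then $e^{sr-\tau B(r)/2}\lesssim\sum_ie^{sx_i}E_i(r)$ for all $r\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the interval $|r-x_i|\le1/\rho_i$ we have $\tau B\lesssim1$, and on half of it $e^{sr}\ge e^{sx_i}$. This gives (a).

For (b) we may assume by symmetry that $0\le s\le2\rho_k$. Let $x_i$ be a zero of $B$ nearest to $r$, and let $u=|r-x_i|$. Then $B(r)\gtrsim u^{m_i}+u^{2n}$, so $\tau B(r)\ge c(\rho_iu)^2-C$. If $s\le4\rho_i$, it follows that $e^{s(r-x_i)-\tau B(r)/2}\lesssim E_i(r)$.

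Suppose now that $s>4\rho_i$. Then $\rho_k>2\rho_i$, which forces $i<k$ and $\tau>1$. Hence $v=x_k-r\ge\frac12(x_k-x_{k-1})$. Also $s\ge\tau^{1/2n}\geq1$ and $\rho_k\le2\tau^{1/2}\le2s^n$. Therefore $1+\rho_kv\lesssim(sv)^n$, and $e^{s(r-x_k)}=e^{-sv}\lesssim E_k(r)$.
\end{proof}

\subsection{Estimates away from the exceptional slopes}

Let $(\eta,\tau)$ lie in the support of $\psi$, with $\tau>0$. For each exceptional slope we then have $s\ge\rho_k$ or $s\le-\rho_1$. So $\eta/\tau$ is not exceptional, and its supporting line has a single point of contact $x_0$. Put $w=\delta(x_0,\tau)$.

\begin{lemma}\label{single}
\begin{enumerate}[{\rm(a)}]
\item $|s_\zeta|\gtrsim1/w$ for every exceptional slope $\zeta$.
\item There is $c>0$ such that $\mu(r)\lesssim w^{-1}e^{-c|r-x_0|/w}$ for all $r\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by symmetry it suffices to treat the largest exceptional slope $\zeta<\eta/\tau$. Put $u=x_0-x_k>0$. If $u\le w$, Lemma \ref{scale}(b) gives $w\approx\delta(x_k,\tau)$, so $s\ge\rho_k\approx1/w$. Suppose that $u>w$. On $[x_k,x_0]$ we have $b=b^{**}$, so $b$ is convex there. By parts (a) and (c) of Lemma \ref{scale},
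\[
s=\tau\big(b'(x_0)-b'(x_k)\big)\ge\frac{\tau R_{x_0}(x_k)}u\approx\frac{\tau\Lambda(x_0,u)}u\ge\frac u{w^2}\ge\frac1w .
\]

For (b), let $P$ be the difference between $b^{**}$ and the supporting line at $x_0$. Then $P$ is convex, $P(x_0)=0$, and $0\le P\le R_{x_0}$. We claim that $\tau P(x_0-w)\gtrsim1$.

If $[x_0-w/2,x_0]$ meets no exceptional interval, then $b=b^{**}$ on it. Lemma \ref{scale} gives
\[
\tau P(x_0-w)\ge\tau R_{x_0}(x_0-w/2)\approx1 .
\]
Otherwise $[x_0-w/2,x_0]$ contains the right endpoint $x_k$ of an exceptional interval, of slope $\zeta<\eta/\tau$. To the left of $x_k$ the slope of $\tau P$ is at most $-s_\zeta$. So $\tau P(x_0-w)\ge s_\zeta w/2\gtrsim1$ by (a). This proves the claim.

The same argument applies at $x_0+w$. By convexity, $\tau R_{x_0}(r)\ge\tau P(r)\gtrsim|r-x_0|/w$ whenever $|r-x_0|\ge w$. Now $\mu$ is the normalization of $e^{-2\tau R_{x_0}}$, and $\int e^{-2\tau R_{x_0}}\gtrsim w$. This gives (b).
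\end{proof}

\section{The Calder\'on--Zygmund part}\label{CZ}

\begin{proposition}\label{CZprop}
The operator $\psi S$ is of weak type $(1,1)$, and $\|\psi S\|_{L^p\to L^p}\lesssim p^*$ for $1<p<\infty$.
\end{proposition}

We use the balls of \cite{Na}, whose definition does not require convexity. We first estimate the multiplier and then the kernel.

\subsection{Differential inequalities for the multiplier}

Fix $x$ and $x'$. Regard $\psi\Pi$ as a function of $\sigma=\eta-\tau b'(x)$ and $\tau$, and write $\delta=\delta(x,\tau)$.

\begin{lemma}\label{symbol}
For all $j,l,L\ge0$,
\[
|\partial_\sigma^j(\tau\partial_\tau)^l(\psi\Pi)|\lesssim\delta^{j-1}\big(1+|x'-x|/\delta+\delta|\sigma|\big)^{-L}.
\]
\end{lemma}

\begin{proof}
We work at a point of the support of $\psi$, with $x_0$ and $w$ as in Lemma \ref{single}. Put $A=1+(|x-x_0|+|x'-x_0|)/w$. Since $\sigma=\tau(b'(x_0)-b'(x))$, Lemmas \ref{single}(b) and \ref{scale}(b) give
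\begin{equation}\label{A}
\Pi\lesssim w^{-1}e^{-cA/2},\qquad \frac\delta w+\frac w\delta+w|\sigma|\lesssim A^C .
\end{equation}

Next write
\[
\Pi=e^{\sigma(x'-x)-\tau R_x(x')}\Big/\int e^{2(\sigma(r-x)-\tau R_x(r))}dr .
\]
Thus $\partial_\sigma^j(\tau\partial_\tau)^l\Pi$ is $\Pi$ times a polynomial in $x'-x$, $\tau R_x(x')$, and the moments
\[
\int(r-x)^a(\tau R_x(r))^{a'}\mu(r)\,dr .
\]
In each monomial the total power of $x'-x$ and $r-x$ is $j$. We have $\tau|R_x(r)|\lesssim(1+|r-x|/\delta)^{2n}$. By Lemma \ref{single}(b) and \eqref{A}, the polynomial is therefore $O(w^jA^C)$.

A derivative of $\psi$ falls on factors $\chi(s/\rho)$, where $s=\sigma+\tau(b'(x)-\zeta)$ and $\rho$ is $\rho_1$ or $\rho_k$. Where a derivative of such a factor is non-zero, Lemma \ref{single}(a) gives $\rho\approx|s|\gtrsim1/w$. Moreover
\[
\partial_\sigma s=1,\qquad \tau\partial_\tau s=s-\sigma,\qquad |(\tau\partial_\tau)^l\rho|\le\rho .
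\]
Hence $|\partial_\sigma^j(\tau\partial_\tau)^l\psi|\lesssim w^jA^C$.

The left side of the inequality in the lemma is thus $O(w^{j-1}A^Ce^{-cA/2})$. By \eqref{A}, this implies the stated bound.
\end{proof}

\subsection{Proof of Proposition \ref{CZprop}}

For $q=(x,y,t)$, $q'=(x',y',t')$ and $h>0$, put
\[
\delta_h=\delta(x,1/h),\qquad \theta=t'-t+b'(x)(y'-y),
\]
and define
\[
\mathcal B(q,h)=\{q':|x'-x|<\delta_h,\ |y'-y|<\delta_h,\ |\theta|<h\}.
\]
This ball has volume $8\delta_h^2h$. By Lemma \ref{scale}(a) the volumes are doubling in $h$, and
\begin{equation}\label{ratio}
\delta_h/\delta_{h'}\le(h/h')^{1/2n}\qquad\text{for }h\le h'.
\end{equation}
If $\mathcal B(q,h)$ meets $\mathcal B(q',h)$, Lemma \ref{scale}(b) gives $\delta(x',1/h)\approx\delta_h$ and $\delta_h|b'(x')-b'(x)|\lesssim h$. Consequently $\mathcal B(q',h)\subset\mathcal B(q,C_0h)$ for a fixed $C_0$.

The Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{St} therefore applies to these balls. It states that an $L^2$ bounded operator with kernel $K(q',q)$ is of weak type $(1,1)$ if
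\begin{equation}\label{Horm}
\int_{q'\notin\mathcal B(q,C_0h_0)}|K(q',q)-K(q',\bar q)|\,dq'\lesssim1\qquad\text{for all }\bar q\in\mathcal B(q,h_0),\ h_0>0 .
\end{equation}

Choose a smooth $\varphi\ge0$, supported in $[\frac12,2]$, with $\sum_{h\in2^{\mathbb Z}}\varphi(h\tau)=1$ for $\tau>0$. The kernel of $\varphi(h\tau)\psi S$ is
\[
K_h(q',q)=\frac1{4\pi^2}\iint e^{i(\sigma(y'-y)+\tau\theta)}\varphi(h\tau)\,\psi\Pi\,d\sigma\,d\tau .
\]
Lemma \ref{symbol} and integration by parts give, for every $L$,
\begin{equation}\label{Kh}
|K_h(q',q)|\lesssim\frac1{\delta_h^2h}\Big(1+\frac{|x'-x|+|y'-y|}{\delta_h}+\frac{|\theta|}h\Big)^{-L}.
\end{equation}
In the original variables $(\eta,\tau)$, the vector fields $\partial_x$, $Y=\partial_y-b'(x)\partial_t$ and $\partial_t$ multiply the integrand by $\sigma$, $-i\sigma$ and $-i\tau$. So \eqref{Kh} also holds for $\delta_h\partial_xK_h$, $\delta_hYK_h$ and $h\partial_tK_h$.

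Suppose first that $h\le h_0$. The region of integration in \eqref{Horm} lies outside both $\mathcal B(q,h_0)$ and $\mathcal B(\bar q,h_0)$. By \eqref{Kh} and \eqref{ratio}, the contribution of $K_h$ is $O((h/h_0)^{1/2n})$.

Suppose next that $h>h_0$. We go from $q$ to $\bar q$ along $Y$, then $\partial_t$, then $\partial_x$, for times at most $\delta_{h_0}$, $h_0$ and $\delta_{h_0}$. Along this path $\delta(\cdot,1/h)\approx\delta_h$. The contribution of $K_h$ is therefore
\[
O(\delta_{h_0}/\delta_h+h_0/h)=O\big((h_0/h)^{1/2n}\big).
\]

Thus all finite sums of the $K_h$ satisfy \eqref{Horm} uniformly. The corresponding operators have $L^2$ norm at most $1$ and converge strongly to $\psi S$. So $\psi S$ is of weak type $(1,1)$. It is self-adjoint, and the $L^p$ bound follows by interpolation and duality. \qed

\section{The two-parameter parts}\label{Two}

\begin{proposition}\label{Twoprop}
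For $1<p<\infty$ and every $\nu$, we have $\|\omega_\nu S_{\alpha(p)}\|_{L^p\to L^p}\lesssim(p^*)^2$.
\end{proposition}

We fix $x$ and $x'$, estimate the resulting Fourier multiplier on $L^p(\R^2)$, and then integrate in $x$. Each of these two steps costs one factor $p^*$. Throughout, $\zeta=\zeta_\nu$, and
\[
k_\tau(x',x)=\sum_{i,j}\rho_i^{1/p}E_i(x')\,\rho_j^{1/p'}E_j(x),\qquad \mathcal K(x',x)=\int_0^\infty k_\tau(x',x)\frac{d\tau}\tau .
\]

\subsection{Variation of the multiplier}

The mass may change wells at $|s|\approx\log\tau$, over an interval of length about $1$. Estimates for $s\partial_s\Pi$ would then lose a logarithm. We use the total variation in $s$ instead.

\begin{lemma}\label{BV}
Let $M=(1+\tau)^{-\alpha(p)}\omega_\nu\Pi$. Then $\|(\tau\partial_\tau)^lM\|_{BV}\lesssim k_\tau(x',x)$ for $l=0,1,2$.
\end{lemma}

\begin{proof}
We first show that for all $i$ and $j$,
\begin{equation}\label{trop}
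e^{s(x_i+x_j)}\rho_i^{-1/p}\rho_j^{-1/p'}\lesssim(1+\tau)^{\alpha(p)}N .
\end{equation}
If $\tau\le2$, all the $\rho_i$ are comparable, and this follows from Lemma \ref{zone}(a). If $\tau>2$, then $\rho_i\approx\tau^{1/m_i}$. Write $s=u\log\tau$. The left side of \eqref{trop} is at most a constant times
\[
\tau^{\Phi_\zeta(pu)/p+\Phi_\zeta(p'u)/p'},
\]
while $N\gtrsim\tau^{\Phi_\zeta(2u)}$ by Lemma \ref{zone}(a). So \eqref{trop} follows from Definition \ref{alpha}.

Put $\beta=\tau B(x)+\tau B(x')$, which does not depend on $s$. By Lemma \ref{zone}(b) and \eqref{trop},
\[
(1+\beta)^2\,\Pi\lesssim(1+\tau)^{\alpha(p)}k_\tau(x',x)\qquad\text{for }s\in Z_\tau .
\]
The function $N$ is log-convex in $s$. So $\Pi$ is log-concave in $s$, and its variation on $Z_\tau$ is at most twice its supremum there. Hence
\begin{equation}\label{PiBV}
(1+\beta)^2\|\Pi\|_{BV}\lesssim(1+\tau)^{\alpha(p)}k_\tau(x',x).
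\end{equation}

For $l\le2$, $(\tau\partial_\tau)^l\Pi$ is $\Pi$ times a polynomial in $\beta$, $G_1$ and $G_2$, of degree at most $2$ in $\beta$. Here
\[
G_a(s)=\int(\tau B(r))^a\mu(r)\,dr .
\]
By the two parts of Lemma \ref{zone},
\[
0\le G_a\lesssim N^{-1}\sum_ie^{2sx_i}/\rho_i\lesssim1\qquad\text{on }Z_\tau .
\]
For any constant $c$, we have
\[
N\,(G_a(s)-c)=\int\big((\tau B(r))^a-c\big)e^{-2\tau B(r)}e^{2sr}\,dr .
\]
By Lemma \ref{Laguerre}, $G_a$ takes each value at most $2na$ times. Its variation on $Z_\tau$ is therefore at most $2na\sup_{Z_\tau}G_a$, and so $\|G_a\|_{BV}\lesssim1$. Together with \eqref{omega} and \eqref{PiBV}, this proves the lemma.
\end{proof}

\subsection{A Hilbert integral}

The kernel $\mathcal K$ is a variant of the Hilbert integrals of Phong and Stein \cite{PS}. Its two variables may have different homogeneities.

\begin{lemma}\label{Hilbert}
The operator with kernel $\mathcal K$ has norm $O(p^*)$ on $L^p(\R)$.
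\end{lemma}

\begin{proof}
For $f\ge0$ put
\[
F_j(\tau)=\rho_j^{1/p'}\int E_jf=\rho_j^{-1/p}\int\frac{f(x_j+v/\rho_j)}{(1+|v|)^2}\,dv .
\]
Since $d\tau/\tau\approx d\rho_j/\rho_j$, Minkowski's inequality gives
\[
\|F_j\|_{L^p(d\tau/\tau)}\lesssim\|f\|_p\int\frac{|v|^{-1/p}}{(1+|v|)^2}\,dv\lesssim p'\|f\|_p .
\]
In the same way, for $g\geq0$ the function $\rho_i^{1/p}\int E_ig$ has norm $O(p\|g\|_{p'})$ in $L^{p'}(d\tau/\tau)$. H\"older's inequality in $\tau$ now gives
\[
\iint\mathcal K(x',x)f(x)g(x')\,dx\,dx'\lesssim pp'\,\|f\|_p\|g\|_{p'},
\]
and $pp'\le2p^*$.
\end{proof}

\subsection{Proof of Proposition \ref{Twoprop}}

The passage from $(\eta,\tau)$ to $(s,\tau)$ is linear, so it does not change multiplier norms. Fix $x$ and $x'$, and let $M_h=\varphi(h\tau)M$ for $h\in2^{\mathbb Z}$. Then
\[
M_h(s,\tau)=\int_\R\mathbf 1_{\{s>s'\}}\,(\partial_sM_h)(s',\tau)\,ds' .
\]
The first factor in the integral is a multiplier of norm $O(p^*)$, by the theorem of M.~Riesz. The second is a function of $\tau$ supported in $[1/2h,2/h]$. Its inverse Fourier transform has $L^1$ norm at most
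\[
C\sum_{l\le2}\int|(\tau\partial_\tau)^l\partial_sM_h(s',\tau)|\,\frac{d\tau}\tau .
\]
We integrate in $s'$, apply Lemma \ref{BV}, and sum over $h$. This shows that $M$ is a multiplier on $L^p(\R^2)$ of norm $O(p^*\mathcal K(x',x))$. By Minkowski's inequality,
\[
\|\omega_\nu S_{\alpha(p)}f(x',\cdot)\|_{L^p(\R^2)}\lesssim p^*\int\mathcal K(x',x)\,\|f(x,\cdot)\|_{L^p(\R^2)}\,dx .
\]
Lemma \ref{Hilbert} completes the proof. \qed

\section{Lower bounds and the main theorems}\label{Main}

\subsection{The exact loss of derivatives}

\begin{theorem}\label{loss}
Let $1<p<\infty$ and $\alpha\ge0$. Then $S_\alpha$ is bounded on $L^p(\partial\Omega)$ if and only if $\alpha\ge\alpha(p)$.
\end{theorem}

\begin{proof}
For $a\ge0$, the function $(1+|\tau|)^{-a}$ is an $L^p$ multiplier. Sufficiency therefore follows from \eqref{split} and Propositions \ref{CZprop} and \ref{Twoprop}.

For necessity we test one frequency at a time, as was done for radial weights in \cite{Do,MZ}. Suppose that $S_\alpha$ is bounded on $L^p$, and let $g,g'\in C_c(\R)$. Apply $S_\alpha$ to functions $g(x)f(y,t)$ and pair the result with $g'$. This shows that $(1+|\tau|)^{-\alpha}\langle\Pi g,g'\rangle$ is a multiplier on $L^p(\R^2)$ of norm at most $\|S_\alpha\|\,\|g\|_p\|g'\|_{p'}$. It is continuous for $\tau>0$, so it is bounded pointwise there by the same number.

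Fix an exceptional slope $\zeta$ and put $e(r)=e^{sr-\tau B(r)}$. Taking the supremum over $g$ and $g'$, we obtain
\begin{equation}\label{moment}
\frac{\|e\|_p\|e\|_{p'}}{\|e\|_2^2}\le\|S_\alpha\|\,(1+\tau)^\alpha .
\end{equation}
Now fix $u\in\R$ and take $s=u\log\tau$, which belongs to $Z_\tau$ for large $\tau$. By Lemma \ref{zone},
\[
\|e\|_p\gtrsim\tau^{\Phi_\zeta(pu)/p},\qquad\|e\|_{p'}\gtrsim\tau^{\Phi_\zeta(p'u)/p'},\qquad\|e\|_2^2\lesssim\tau^{\Phi_\zeta(2u)} .
\]
Letting $\tau\to\infty$ in \eqref{moment}, and then varying $u$ and $\zeta$, we find $\alpha\ge\alpha(p)$.
\end{proof}

\subsection{A product operator as a limit of $S$}

\begin{lemma}\label{lower}
If $b$ is not convex, then $\|S\|_{L^p\to L^p}\gtrsim(p^*)^2$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
By duality we may assume that $p\le2$. Fix an exceptional slope, put $m=m_k$, and write $B(x_k+v)=av^m+O(v^{m+1})$ with $a>0$.

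Make the affine change of variables in $\R^3$ which sets $x=x_k+\lambda^{-1/m}v$ and replaces $(s,\tau)$ by $(\lambda^{1/2m}s,\lambda\tau)$. It turns $S$ into an operator $S^\lambda$ with the same $L^p$ norm. For $\tau>0$, the multiplier of $S^\lambda$ is the orthogonal projection of $L^2(dv)$ onto
\[
e_\lambda(v)=\exp\big(\lambda^{-1/2m}sv-\lambda\tau B(x_k+\lambda^{-1/m}v)\big).
\]

Fix $s\neq0$ and $\tau>0$, and let $\lambda\to\infty$. Then $e_\lambda(v)\to e^{-a\tau v^m}$ locally uniformly. If $s>0$, the convergence also holds in $L^2$, by Lemma \ref{zone}(b). Indeed the term with $i=k$ there gives a fixed majorant in $L^2$, and the other terms tend to zero in $L^2$. If $s<0$, Lemma \ref{zone}(a) with $i=1$ gives $\|e_\lambda\|_2\to\infty$, so the projections tend weakly to zero.

It follows that $S^\lambda$ converges weakly on $L^2$ to $Q\otimes H$. Here $Q$ is the multiplier $\mathbf 1_{\{s>0\}}$ in one variable. The operator $H$ acts in the remaining variables $(v,t)$, by projecting onto $e^{-a\tau v^m}$ at each frequency $\tau>0$. Testing on product functions, we obtain
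\[
\|S\|_{L^p\to L^p}\ge\|Q\|_{L^p\to L^p}\,\|H\|_{L^p\to L^p}.
\]

We have $\|Q\|_{L^p\to L^p}\gtrsim(p-1)^{-1}$. The kernel of $H$ is a non-zero constant times
\[
\int_0^\infty\tau^{1/m}e^{-a\tau(v^m+v'^m)+i\tau(t'-t)}d\tau=\Gamma\big(1+\tfrac1m\big)\big(a(v^m+v'^m)-i(t'-t)\big)^{-1-1/m}.
\]
Let $f$ be the characteristic function of the unit square. Outside a bounded set, $|Hf(v',t')|\gtrsim(v'^m+|t'|)^{-1-1/m}$. Since the set $\{v'^m+|t'|\le T\}$ has measure $cT^{1+1/m}$, we get $\|Hf\|_p^p\gtrsim(p-1)^{-1}$. Hence $\|H\|_{L^p\to L^p}\gtrsim(p-1)^{-1}$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{class}
Exactly one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item The polynomial $b$ is convex. Then $S$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$.
\item The polynomial $b$ is balanced and not convex. Then $\|S\|_{L^p\to L^p}\approx(p^*)^2$ for $1<p<\infty$, and $S$ is not of weak type $(1,1)$.
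\item The polynomial $b$ is not balanced. Then $S$ is unbounded on $L^p$ for every $p\ne2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the known case \cite{Na}; it is also Proposition \ref{CZprop} with $\psi=1$.

In case (b) we have $\alpha(p)=0$ by Lemma \ref{zero}. The upper bound follows from \eqref{split} and Propositions \ref{CZprop} and \ref{Twoprop}. The lower bound is Lemma \ref{lower}. If $S$ were of weak type $(1,1)$, Marcinkiewicz interpolation would give $\|S\|_{L^p\to L^p}=O((p-1)^{-1})$ as $p\to1$, which contradicts the lower bound.

Part (c) follows from Lemma \ref{zero} and Theorem \ref{loss}.
\end{proof}

In particular, if $b$ is not convex, then $S$ is not a Calder\'on--Zygmund operator for any quasi-metric that makes $(\R^3,dx\,dy\,dt)$ a space of homogeneous type.

The polynomials in the examples of the Introduction have only real zeros. All zeros of $b''$ then lie in the exceptional interval of slope $0$, so there is no other exceptional slope. The assertions made there follow from Theorems \ref{loss} and \ref{class}.

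\section{Tubes of higher codimension}\label{Codim}

Let $\gamma(x)=(x,x^2,\dots,x^d)$ and
\[
T_d=\{\gamma(x)+iy:x\in\R,\ y\in\R^d\}\subset\C^d,
\]
with the measure $dx\,dy$. The Szeg\H o projection of $T_d$ is the orthogonal projection of $L^2$ onto the null space of $\partial_x+i\gamma'(x)\cdot\nabla_y$. At the frequency $\xi\in\R^d$ it is the projection $\Pi_\xi$ onto $e^{\xi\cdot\gamma(x)}$ if this function is in $L^2(\R)$, and it is zero otherwise. For odd $d$ the operator is therefore zero. For $d=2$ it is covered by Theorem \ref{class}(a).

In the remaining cases, the frequencies for which a given well is dominant form a set with curved boundary. This brings in the classical obstruction for Szeg\H o projections of tubes over round cones. We use two known results.
\begin{enumerate}[(i)]
\item The restriction of a continuous $L^p$ multiplier to an affine subspace is an $L^p$ multiplier of no larger norm \cite{dL}.
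\item The characteristic function of $\{(a,c)\in\R^2:a^2<4c\}$ is not an $L^p$ multiplier for $p\ne2$. This is Fefferman's theorem \cite{Fe} with a parabola in place of the circle; see also \cite{KT}.
\end{enumerate}

\begin{theorem}
If $d\ge4$ is even, the Szeg\H o projection of $T_d$ is bounded on $L^p$ only for $p=2$.
\end{theorem}

\begin{proof}
By interpolation it suffices to consider $1<p<\infty$. Suppose that the projection is bounded on $L^p$. Let $g_\lambda$ be the function $e^{-\lambda x^2}$, normalized in $L^2$. The product $\|g_\lambda\|_p\|g_\lambda\|_{p'}$ does not depend on $\lambda$. As in the proof of Theorem \ref{loss}, the functions $\langle\Pi_\xi g_\lambda,g_\lambda\rangle$ are multipliers on $L^p(\R^d)$, uniformly in $\lambda$. They are continuous where $\xi_d<0$.

Put $l=(d-2)/2$, $a=-\xi_{l+2}/\lambda$ and $c=-\xi_d/\lambda$. Choose $\kappa\in C_c^\infty(\{a<0,\ c>0\})$ equal to $1$ near $(-2,1)$. We multiply by $\kappa(a,c)$ and restrict to the plane on which
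\[
\xi\cdot\gamma(x)=-\lambda x^2P(x),\qquad P(x)=1+ax^l+cx^{2l}.
\]
By (i), the functions
\[
M_\lambda(a,c)=\kappa(a,c)\,\frac{\langle e^{-\lambda x^2P},g_\lambda\rangle^2}{\|e^{-\lambda x^2P}\|_2^2}
\]
are multipliers on $L^p(\R^2)$, uniformly in $\lambda$. We compute their limit as $\lambda\to\infty$ on the support of $\kappa$.

If $a^2<4c$, then $P$ has a positive lower bound. The substitution $x=\lambda^{-1/2}v$ and dominated convergence show that the quotient tends to $1$.

If $a^2>4c$, then $P$ takes negative values, since $a<0$. Consequently
\[
\max\,(-x^2P)>\max\,(-x^2P-x^2),
\]
and the quotient tends to $0$ exponentially.

Hence $\kappa\,\mathbf 1_{\{a^2<4c\}}$ is an $L^p$ multiplier. In the affine coordinates $a'=a+2$ and $c'=c+a+1$, the region is $\{a'^2<4c'\}$, and $\kappa=1$ near the origin. The dilations $(a',c')\mapsto(\varepsilon a',\varepsilon^2c')$ preserve this region. Letting $\varepsilon\to0$, we see that its characteristic function is an $L^p$ multiplier. By (ii), $p=2$.
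\end{proof}

\section{Appendix: Two elementary lemmas}

The first lemma is standard in the theory of non-isotropic metrics; see \cite{Na}.

\begin{lemma}\label{scale}
\begin{enumerate}[{\rm(a)}]
\item For $\lambda\ge1$, we have $\lambda^2\Lambda(x,u)\le\Lambda(x,\lambda u)\le\lambda^{2n}\Lambda(x,u)$.
\item Let $\delta=\delta(x,\tau)$ and $A=1+|x'-x|/\delta$. Then
\[
A^{-n}\lesssim\frac{\delta(x',\tau)}\delta\lesssim A,\qquad\tau\delta\,|b'(x')-b'(x)|+\tau|R_x(x')|\lesssim A^{2n}.
\]
\item If $b$ is convex between $x$ and $x'$, then $R_x(x')\approx\Lambda(x,|x'-x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. If $|x'-x|\le u$, Taylor's formula gives $\Lambda(x',u)\approx\Lambda(x,u)$. Taking $u=A\delta$, we find $1\lesssim\tau\Lambda(x',A\delta)\lesssim A^{2n}$. With (a), this gives the bounds for $\delta(x',\tau)$. The other bounds in (b) follow from Taylor's formula at $x$.

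In (c), the function $R_x$ is non-negative and monotone between $x$ and $x'$. So $R_x(x')$ is its supremum norm on that interval. Rescale the interval to $[0,1]$, and use the equivalence of all norms on the polynomials of degree at most $2n$.
\end{proof}

The second lemma is Laguerre's form of the rule of signs; see \cite{Ka}.

\begin{lemma}\label{Laguerre}
Let $P\not\equiv0$ be a real polynomial, and let $W>0$ be a continuous function that decays faster than every exponential. Then $s\mapsto\int P(r)W(r)e^{sr}dr$ has at most $\deg P$ real zeros.
\end{lemma}

\begin{proof}
Let $J\le\deg P$ be the number of sign changes of $P$. Suppose that the integral vanishes at distinct points $s_0,\dots,s_J$. Choose a non-zero real combination $U$ of the functions $e^{s_jr}$ which vanishes at the sign changes of $P$. By Rolle's theorem, $U$ has at most $J$ real zeros, counted with multiplicity. So $U$ changes sign exactly where $P$ does. Then $\int PWU\ne0$, which is a contradiction.
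\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D.~E. Barrett, \emph{Irregularity of the Bergman projection on a smooth bounded domain in $\C^2$}, Ann. of Math. 119 (1984), 431--436.

\bibitem{Ca} C. Carracino, \emph{Estimates for the Szeg\H o kernel on a model non-pseudoconvex domain}, Illinois J. Math. 51 (2007), 1363--1396.

\bibitem{dL} K. de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. 81 (1965), 364--379.

\bibitem{Do} M.~R. Dostani\'c, \emph{Unboundedness of the Bergman projections on $L^p$ spaces with exponential weights}, Proc. Edinb. Math. Soc. 47 (2004), 111--117.

\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem{GH1} M. Gilliam and J. Halfpap, \emph{The Szeg\H o kernel for certain non-pseudoconvex domains in $\C^2$}, arXiv:1107.1687.

\bibitem{GH2} M. Gilliam and J. Halfpap, \emph{The Szeg\H o kernel for non-pseudoconvex tube domains in $\C^2$}, arXiv:1107.1694.

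\bibitem{HNW} J. Halfpap, A. Nagel and S. Wainger, \emph{The Bergman and Szeg\H o kernels near points of infinite type}, Pacific J. Math. 246 (2010), 75--128.

\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{KT} C.~E. Kenig and P.~A. Tomas, \emph{$L^p$ behavior of certain second order partial differential operators}, Trans. Amer. Math. Soc. 262 (1980), 521--531.

\bibitem{MP} A. Monguzzi and M.~M. Peloso, \emph{Sharp estimates for the Szeg\H o projection on the distinguished boundary of model worm domains}, arXiv:1611.07734.

\bibitem{MZ} S. Munasinghe and Y.~E. Zeytuncu, \emph{Irregularity of the Szeg\H o projection on bounded pseudoconvex domains in $\C^2$}, arXiv:1503.01760.

\bibitem{Na} A. Nagel, \emph{Vector fields and nonisotropic metrics}, in: Beijing Lectures in Harmonic Analysis, Ann. of Math. Studies 112, Princeton University Press, 1986, 241--306.

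\bibitem{NRS} A. Nagel, F. Ricci and E.~M. Stein, \emph{Singular integrals with flag kernels and analysis on quadratic CR manifolds}, J. Funct. Anal. 181 (2001), 29--118.

\bibitem{NRSW} A. Nagel, J.-P. Rosay, E.~M. Stein and S. Wainger, \emph{Estimates for the Bergman and Szeg\H o kernels in $\C^2$}, Ann. of Math. 129 (1989), 113--149.

\bibitem{PS} D.~H. Phong and E.~M. Stein, \emph{Hilbert integrals, singular integrals, and Radon transforms I}, Acta Math. 157 (1986), 99--157.

\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
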